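\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eigenproblem for unstable resonators]
{Fractal modes and spectral asymptotics of unstable resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modes of unstable laser resonators were found to look like fractals in
computations made in 1998. The phenomenon has since been seen in experiments
and explained by formal expansions. We prove it for strip and circular mirrors.
As the Fresnel number grows, the main family of higher modes is approximated
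uniformly by explicit functions of Weierstrass type, whose intensity graphs
have box dimension $3/2$. The corresponding scaling law holds for the true modes
down to the diffraction scale. For the lowest mode of the strip we confirm the
dimension $2$ predicted by Berry, Storm and van Saarloos. We also find the
asymptotics of all eigenvalues away from the origin. They accumulate on an
infinite sequence of concentric circles and obey quantization rules involving
Hankel determinants of the Weierstrass function.
\end{abstract}

\maketitle

\section{Introduction}

An optical resonator is called unstable if its mirrors magnify the beam by a
factor $M>1$ on every round trip. When the feedback mirror is a strip, the
transverse modes are the solutions $(\lambda,f)$ of the eigenproblem
\begin{equation}\label{strip}
\sqrt{\frac{t}{i\pi}}\int_{-1}^1 e^{it(y-qx)^2}f(y)\,dy=\lambda f(x),
\qquad x\in[-1,1].
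\end{equation}
Here $q=1/M$, $t=\omega/(1-q^2)$, and $\omega/2\pi$ is the equivalent Fresnel
number, see \cite{Hor,Sie}. A mode keeps the fraction $|\lambda|^2/M$ of its
power after a round trip. We are interested in the solutions for fixed $M$ and
large $\omega$.

Geometrical optics replaces \eqref{strip} with $f(qx)=\lambda f(x)$. The smooth
solutions of this equation are the monomials $x^j$, with $\lambda=M^{-j}$.
However, it also has the continuous solutions $|x|^sg(\log|x|)$, with
$\lambda=M^{-s}$, for any $\Re s>0$ and any continuous $g$ of period $\log M$.
The limit equation therefore does not tell which eigenvalues and modes occur.
This is decided by diffraction at the edges of the mirror.

Karman and Woerdman \cite{KW}, and Karman, McDonald, New and Woerdman
\cite{KMNW}, discovered numerically that the modes resemble fractals. This was
later observed in the laboratory \cite{LEW,Sro}. The existing theory rests on the
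expansion in edge waves due to Horwitz \cite{Hor}, extended to circular mirrors
in \cite{BA}. Using edge waves, Berry, Storm and van Saarloos \cite{BSS}
predicted that the intensity graph of the lowest mode has dimension $2$ on the
scales between $1/\omega$ and $1$. Heuristic calculations of the dimension for
other modes and apertures appear in \cite{Ber,NYWM,YN}. A connection with
self-similar functions of Weierstrass type was pointed out by Courtial and
Padgett \cite{CP}.

To our knowledge, the fractal structure of the modes has not been proved. One
obstacle is that the operator in \eqref{strip} is far from normal. As Landau
showed \cite{Lan}, see also \cite{TE}, an accurate approximate solution need not
be close to a true one. Another is that every mode is an entire function, so
its roughness can only be expressed by a limit theorem or by estimates uniform
over a growing range of scales.

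We obtain results of both kinds, for strip and circular mirrors. We identify
the limits of the modes, compute the dimension of their graphs, and prove
two-sided oscillation bounds on all scales above $1/\omega$. The analysis also
reaches the deeper part of the spectrum, which the leading order edge wave
theory does not describe. The eigenvalues gather on the circles of radii
$M^{-1/2}$, $M^{-5/2}$, $M^{-9/2},\dots$, and the limiting modes are fractal on
the first circle and differentiable on the others.

\section{Main results}

Both mirror shapes lead to the same family of operators. Fix $\nu\ge-\frac12$,
let $\beta=\nu+\frac12$ and define
$$
B(w)=\sqrt w\,J_\nu(w)=\sum_{l\ge0}b_lw^{\beta+2l}.
$$
We consider the eigenproblem $Kf=\lambda f$ in $L^2(0,1)$, where
\begin{equation}\label{K}
(Kf)(x)=e^{-i\pi(\nu+1)/2}\sqrt{2t}\int_0^1e^{it(y^2+q^2x^2)}B(2tqxy)f(y)\,dy .
\end{equation}
The values $\nu=-\frac12$ and $\nu=\frac12$ give the even and the odd solutions
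of \eqref{strip}. For a circular mirror the kernel is
$\frac t{i\pi}e^{it|y-qx|^2}$ on the unit disc. Its modes are
$r^{-1/2}f(r)e^{\pm i\nu\phi}$ with $\nu=0,1,2,\dots$, and the eigenvalues are
$\sqrt M\lambda$. Since the Hankel transform is unitary, $\|K\|\le\sqrt M$.

We measure the size of $\lambda$ by the exponent $H=H(\lambda)$, and split
$\omega$ into a scale and a phase:
$$
|\lambda|=M^{-H},\qquad 2\omega=\theta M^N,\quad N\in\mathbb Z,\quad\theta\in[1,M).
$$
Thus $N=\log\omega/\log M+O(1)$, and $H\ge-\frac12$ for all eigenvalues. Below
$\delta$ stands for a positive constant.

\subsection{The modes}

For $0<|\lambda|<1$ and $\xi\ge0$ define
\begin{equation}\label{W}
W(\lambda,\xi)=\sum_{n\ge0}\lambda^nB(M^n\xi)
+\sum_{l\ge0}\frac{b_l\,\xi^{\beta+2l}}{\lambda M^{\beta+2l}-1}.
\end{equation}
This function satisfies $\lambda W(\lambda,M\xi)=W(\lambda,\xi)$. Its poles in
$\lambda$ are cancelled by the simple zeros of
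$$
\Pi(\lambda)=\prod_{l\ge0}\big(1-\lambda^{-1}M^{-\beta-2l}\big),\qquad\lambda\ne0 .
$$
For the even modes of the strip and $0<H<2$, it is the Weierstrass--Mandelbrot
function $\sqrt{2/\pi}\sum_{n\in\mathbb Z}\lambda^n(\cos M^n\xi-1)$.
We write $\osc_Iu=\sup_{x,x'\in I}|u(x)-u(x')|$.

\begin{thm}\label{thm-modes}
Let $Z$ be a compact subset of the annulus $0<H<1$, let $x_0\in(0,1)$, and let
$\omega$ be large enough.

\medskip\noindent
{\bf 1.} The eigenspace of any eigenvalue $\lambda\in Z$ is spanned by a function
$f$ such that, uniformly in $x\in[0,1]$,
$$
f(x)=\Pi(\lambda)W(\lambda,\theta x)+O(\omega^{-\delta}).
$$

\medskip\noindent
{\bf 2.} For any $\lambda\in Z$ with $\Pi(\lambda)\ne0$ and any $\theta>0$, the
graph of the intensity $x\mapsto|W(\lambda,\theta x)|^2$ over any subinterval of
$[0,1]$ has box dimension $2-H$.

\medskip\noindent
{\bf 3.} The function in part 1 satisfies $f(1)\ne0$, and
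$u(x)=x^{-\beta}f(x)/f(1)$ obeys
$$
c\,\omega^{-1/2}(\omega|I|)^H\le\osc_Iu\le C\omega^{-1/2}(\omega|I|)^H
$$
for every interval $I\subset[x_0,1]$ of length $|I|\ge C/\omega$.

\medskip\noindent
{\bf 4.} Let $\nu=-\frac12$ and let $f$ be an eigenfunction whose eigenvalue
satisfies $|\lambda-1|\le1/\log\omega$. Then $f(1)\ne0$ and, for the same
intervals, $u=f/f(1)$ obeys
$$
c\,\omega^{-1/2}\le\osc_I|u|^2\le C\omega^{-1/2}\log\omega .
$$
\end{thm}

The exponent $2-H$ is the one suggested by the power spectrum of the edge wave
sum, cf.\ \cite{BSS,NYWM,YN}. Among the physical values of $\nu$, the case
$\Pi(\lambda)=0$ excluded in part 2 occurs only for $\nu=0$ and
$\lambda=M^{-1/2}$. Part 3 remains valid near this point.

\subsection{The spectrum}

The next theorem determines which exponents $H$ occur. Let
$D=\xi\,\partial/\partial\xi$. The series \eqref{W} can be differentiated $j$
times when $H>j$. Put $\tau_0=\Pi$ and, for $p\ge1$ and $H>2p-2$,
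$$
\tau_p(\lambda,\theta)=\Pi(\lambda)\det\big[(D^{j+k}W)(\lambda,\theta)\big]_{j,k=0}^{p-1}.
$$
For $p\ge0$ and $H>2p$, omitting the argument $\lambda$ of $W$, put
$$
\Psi_p(\lambda,\theta;x)=\Pi(\lambda)\det
\begin{pmatrix}
W(\theta x)&\cdots&(D^pW)(\theta x)\\
W(\theta)&\cdots&(D^pW)(\theta)\\
\vdots&&\vdots\\
(D^{p-1}W)(\theta)&\cdots&(D^{2p-1}W)(\theta)
\end{pmatrix},
$$
so that $\Psi_0=\Pi(\lambda)W(\lambda,\theta x)$. The residues of both matrices
have rank one, and hence $\tau_p$ and $\Psi_p$ are analytic in $\lambda$. The
circles $\mathcal C_p=\{H=2p+\frac12\}$, $p\ge0$, divide the punctured plane into
the regions
$$
\mathcal G_0=\{H<\tfrac12\},\qquad
\mathcal G_p=\{2p-\tfrac32<H<2p+\tfrac12\},\quad p\ge1 .
$$
Eigenvalues are counted with algebraic multiplicity.

\begin{thm}\label{thm-spec}
Let $p\ge0$.

\medskip\noindent
{\bf 1.} The function $\tau_p(\cdot,\theta)$ does not vanish identically for any
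$\theta>0$. The eigenvalues in $\mathcal G_p$ are the zeros of an analytic
function which equals $\tau_p(\lambda,\theta)+O(\omega^{-\delta})$ on compact
sets. The number of eigenvalues outside any fixed circle $|\lambda|=R$ contained
in $\mathcal G_p$ is $pN+O(1)$.

\medskip\noindent
{\bf 2.} Let $\omega\to\infty$ so that $\theta\to\theta_*$. Every point of
$\mathcal C_p$, other than the finitely many zeros of
$\tau_p\tau_{p+1}(\cdot,\theta_*)$, has a neighbourhood in which the eigenvalues
are eventually simple and satisfy
\begin{equation}\label{quant}
\big(M^{2p+1/2}\lambda\big)^N=
\frac{(-1)^{p+1}e^{i(\omega-\pi\nu/2)}}{\theta^{2p+1/2}}\,
\frac{\tau_{p+1}(\lambda,\theta)}{\tau_p(\lambda,\theta)}
\big(1+O(\omega^{-\delta})\big).
\end{equation}
They lie within $O(N^{-1})$ of $\mathcal C_p$ and follow each other across the
neighbourhood at angular distances $2\pi/N+O(N^{-2})$.

\medskip\noindent
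{\bf 3.} For any eigenvalue $\lambda$ in a compact subset of the annulus
$2p<H<2p+1$, the equation $Kf=\lambda f$ has a solution such that, uniformly in
$x\in[0,1]$,
$$
f(x)=\Psi_p(\lambda,\theta;x)+O(\omega^{-\delta}).
$$
If $f\ne0$, it spans the eigenspace. The function $\Psi_p$ belongs to $C^p(0,1]$
and is nonzero whenever $\tau_{p+1}(\lambda,\theta)\ne0$.
\end{thm}

Each circle thus attracts $N+O(1)$ eigenvalues, which become equidistributed on
it, while compact subsets of $\mathcal G_p$ contain boundedly many. In
particular, \emph{every} function $\Psi_0(\lambda,\theta_*;\cdot)$ with
$|\lambda|=M^{-1/2}$ is a uniform limit of modes. Here $H=\frac12$, and
Theorem~\ref{thm-modes} gives the dimension $\frac32$, whatever the values of $M$
and $\nu$. For $p=0$, the rule \eqref{quant} is a limiting form of the polynomial
equations derived formally in \cite{Hor,BA}.

\begin{rem}
The estimates are for fixed $\nu$. We do not describe the modes of the
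eigenvalues with $2p+1\le H\le2p+2$, whose number is bounded for each $p$.
\end{rem}

\section{A sample application}

The prediction of \cite{BSS} concerns the mode of \eqref{strip} with the largest
$|\lambda|$. Its intensity fluctuations shrink as $\omega$ grows, so we stretch
the graph of the intensity over $[x_0,1]$ vertically, to make its oscillation
equal to one. Let $\mathcal N(\ell)$ be the number of squares of the grid with
mesh $\ell$ which meet the stretched graph.

\begin{prop}
For all large $\omega$ and all $C/\omega\le\ell\le c$,
$$
\frac{c\,\ell^{-2}}{\log\omega}\le\mathcal N(\ell)\le C\ell^{-2}.
$$
In particular, $\log\mathcal N(\ell)/\log\ell^{-1}\to2$ as $\omega\to\infty$ if
$\ell=\omega^{-s}$ with any $s\in(0,1)$.
\end{prop}

\begin{proof}
In $\mathcal G_0$ the function $\tau_0=\Pi$ has no zeros for $\nu=\frac12$, and
only the simple zero $\lambda=1$ for $\nu=-\frac12$. By part 1 of
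Theorem~\ref{thm-spec} and Rouch\'e's theorem, the mode in question is even and
$\lambda=1+O(\omega^{-\delta})$, in agreement with \cite{Hor}. By part 4 of
Theorem~\ref{thm-modes}, the stretched intensity oscillates by at least
$c/\log\omega$ over every column of the grid within $[x_0,1]$. Each such column
contributes at least $c/(\ell\log\omega)$ squares, and no column contributes more
than $C/\ell$.
\end{proof}

\section{Preliminaries}

\subsection{Notation and standard facts}

Throughout, $\omega$ is large and $z=1/\lambda$. The positive constants $C,c,\delta$
may change from line to line. They depend on $M$, $\nu$, $x_0$ and the compact set
over which $\lambda$ ranges, but not on $\omega$. We write $X\asymp Y$ if
$cY\le X\le CY$, so that $|z|^N\asymp\omega^H$. We also put $s_+=\max(s,0)$ and
$D_x=x\,\partial/\partial x$.

The power series of $J_\nu$ and Hankel's expansions \cite[\S10.17]{DLMF} give
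\begin{equation}\label{B1}
|D^jB(w)|\le C_j(1+|w|)^je^{|\Im w|},\qquad\Re w\ge0 .
\end{equation}
If in addition $|w|\ge c$, then
\begin{equation}\label{B2}
\begin{gathered}
B(w)=e^{iw}B_+(w)+e^{-iw}B_-(w),\\
B_\pm(w)=B_\pm(\infty)+O(|w|^{-1}),\qquad B_\pm'(w)=O(|w|^{-2}),
\end{gathered}
\end{equation}
where $B_\pm(\infty)\ne0$. We use Fredholm's series for the determinant and for
the first minor of an integral operator, see \cite{Sim}. The resolvent kernel is
the ratio of the minor to the determinant. At a zero of the determinant the minor
solves the homogeneous equation, and it vanishes identically if this equation has
two independent solutions.

\subsection{Overview of the proofs}

We extend $[0,1]$ by a complex arc $L$, along which $e^{i\omega y^2}$ decays. On
the extended contour the resonator has no edge and can be diagonalized
explicitly. Removing $L$ again turns the eigenproblem into an exact integral
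equation on a half-line with exponential weight. Reductions of eigenproblems on
an interval to such equations are known for weakly singular and fractional
kernels \cite{Uka,CKM}, where they are obtained from the Laplace transform.

The new kernel is the sum of all edge waves. It behaves like a function with $H$
derivatives, while the weight is concentrated within $1/\omega$ of the edge.
Divided differences then give the size of each term of its Fredholm series. A
single term dominates in $\mathcal G_p$, and two terms balance on $\mathcal C_p$.
This proves Theorem~\ref{thm-spec}, which we treat first. The oscillation bounds
in Theorem~\ref{thm-modes} are obtained by isolating one edge wave on each scale.

\section{Proof of Theorem \ref{thm-spec}}

\subsection{Extension of the contour}

For $0<a<1$ let $\omega_a=\omega/(1-a^2)$ and define
\begin{align*}
E_a(x,y)&=(1-a^2)^{-1/2}e^{i\omega_aa^2(x^2+y^2)}B(2a\omega_axy),\\
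\mu(dy)&=e^{-i\pi(\nu+1)/2}\sqrt{2\omega}\,e^{i\omega y^2}dy .
\end{align*}
Then $Kf=\int_0^1E_q(\cdot,y)f(y)\mu(dy)$. Let
$$
L=\big\{(1+i\sigma/\omega)^{1/2}:\sigma\ge0\big\},\qquad\Gamma=[0,1]\cup L .
$$
For $x,y\in\Gamma$ we always write $\rho=\omega\Im x^2$ and
$\sigma=\omega\Im y^2$. On $L$ we have $|y|\ge1$ and
\begin{equation}\label{mu}
\mu(dy)=\eps\,e^{-\sigma}\frac{d\sigma}y,\qquad
\eps:=\frac{e^{i(\omega-\pi\nu/2)}}{\sqrt{2\omega}} .
\end{equation}
The real and imaginary parts are both nondecreasing along $\Gamma$, so that
$\Im(x-y)^2\ge0$. Hence $0\le2\omega\Im(xy)\le\rho+\sigma$ and
\begin{equation}\label{growth}
\big|e^{i\omega_aa^2(x^2+y^2)}\big|\,e^{|\Im(2a\omega_axy)|}
\le e^{\frac a{1+a}(\rho+\sigma)},\qquad x,y\in\Gamma .
\end{equation}
We fix a number $\kappa$ with $q/(1+q)<\kappa<\frac12$.

\begin{lem}\label{lem-semi}
The operators $U_af=\int_\Gamma E_a(\cdot,y)f(y)\mu(dy)$ are of trace class in
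$L^2(\Gamma,|\mu|)$. They satisfy $U_aU_{a'}=U_{aa'}$ and
$\det(1-zU_q)=\Pi(\lambda)$.
\end{lem}

\begin{proof}
By \eqref{B1}, \eqref{mu} and \eqref{growth}, $U_a$ is a Hilbert--Schmidt
operator. The Hille--Hardy formula \cite[(18.18.27)]{DLMF} reads
\begin{equation}\label{HH}
E_a(x,y)=\sum_{l\ge0}a^{\beta+2l}\varphi_l(x)\varphi_l(y),\qquad
\varphi_l(x)=\Big(\frac{\sqrt2\,\omega^\beta\,l!}{\Gamma(l+\nu+1)}\Big)^{1/2}
x^\beta L_l^{(\nu)}(-i\omega x^2),
\end{equation}
where $L_l^{(\nu)}$ are the Laguerre polynomials. Their orthogonality means that
$\int\varphi_k\varphi_l\,d\mu=\delta_{kl}$ along the ray $\arg s=\pi/4$.
Therefore, along this ray,
$$
\int E_a(x,s)E_{a'}(s,y)\mu(ds)=E_{aa'}(x,y),\qquad
\int E_a(s,s)\mu(ds)=\sum_{l\ge0}a^{\beta+2l}.
$$
The ray is the asymptote of $\Gamma$. Between the two curves both integrands are
analytic and have Gaussian decay, so the ray can be replaced with $\Gamma$. This
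proves the product rule. Consequently $U_a=U_{\sqrt a}^2$ is of trace class and
$\tr U_q^n=\sum_lq^{n(\beta+2l)}$, which gives the determinant.
\end{proof}

\subsection{The sum of edge waves}

For small $z$, the operator $R=(1-zU_q)^{-1}zU_q$ has the kernel
\begin{equation}\label{S}
S(x,y)=\sum_{k\ge1}z^kE_{q^k}(x,y)
=\sum_{l\ge0}\frac{\varphi_l(x)\varphi_l(y)}{\lambda M^{\beta+2l}-1}.
\end{equation}
The last series continues $S$ to a meromorphic function of $\lambda\ne0$, with
residues of rank one at the zeros of $\Pi$. Separating the terms with $k\le N$
gives
\begin{equation}\label{split}
\lambda^NS(x,y)=\sum_{n=0}^{N-1}\lambda^nE_{a_n}(x,y)
+\sum_{l\ge0}\frac{\theta^{\beta+2l}e_l(x,y)}{\lambda M^{\beta+2l}-1},
\end{equation}
where
$$
a_n=M^{n-N}=\frac{\theta M^n}{2\omega},\qquad
e_l(x,y)=(2\omega)^{-\beta-2l}\varphi_l(x)\varphi_l(y).
$$
Note that $e_0(x,y)=b_0(xy)^\beta$.

\begin{lem}\label{lem-S}
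Fix $j,k\ge0$ and let $\lambda$ range over a compact subset of
$\mathbb C\setminus\{0\}$ on which $\Pi\ne0$.

\smallskip\noindent
a) For $x,y\in\Gamma$,
$$
|\lambda^ND_x^jD_y^kS(x,y)|\le C\omega^{(j+k-H)_+}(\log\omega)\,e^{\kappa(\rho+\sigma)}.
$$

\noindent
b) If $H>j+k$ on this set, then for $x,y\in[0,1]$,
$$
\lambda^ND_x^jD_y^kS(x,y)=(D^{j+k}W)(\lambda,\theta xy)+O(\omega^{-\delta}).
$$
\end{lem}

\begin{proof}
By \eqref{HH}, $\sum_le_l\alpha^{2l}$ is the Taylor series of
$\alpha^{-\beta}E_{\alpha/2\omega}$. On the circle $|\alpha|=2M$ this function,
and its images under $D_x^jD_y^k$, are bounded by $Ce^{C(|x|^2+|y|^2)}$. For
$x,y\in[0,1]$ it differs from $\alpha^{-\beta}B(\alpha xy)$ by $O(\omega^{-1})$,
again with derivatives. Since $|x|^2\le1+\rho/\omega$, Cauchy's inequalities give
\begin{equation}\label{el}
|D_x^jD_y^ke_l|\le C(2M)^{-2l}e^{\kappa(\rho+\sigma)}\quad\text{on }\Gamma^2
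\end{equation}
and
$$
\big|D_x^jD_y^k\big(e_l-b_l(xy)^{\beta+2l}\big)\big|\le C(2M)^{-2l}\omega^{-1}
\quad\text{on }[0,1]^2 .
$$
Hence the second sum in \eqref{split} obeys a), and it matches the second sum in
\eqref{W} with the accuracy required in b).

In the first sum $a_n\le q$ and $a_n\omega_{a_n}\asymp M^n$. By \eqref{B1} and
\eqref{growth},
$$
|D_x^jD_y^kE_{a_n}|\le CM^{n(j+k)}e^{\kappa(\rho+\sigma)},
$$
the powers of $|x|$ and $|y|$ being absorbed by the choice of $\kappa$. Summation
over $n<N$ proves a).

Now let $x,y\in[0,1]$. The exponential factor in $E_{a_n}$ equals
$1+O(\omega a_n^2)$, and the argument of $B$ is $\theta M^nxy(1+O(a_n^2))$. As
$\omega a_n^2\asymp M^{2n}/\omega$, the Leibniz rule and \eqref{B1} give
$$
\big|D_x^jD_y^k\big(E_{a_n}(x,y)-B(\theta M^nxy)\big)\big|
\le CM^{n(j+k)}\min(1,M^{2n}/\omega).
$$
For $n\ge N$ the right hand side bounds $D_x^jD_y^kB(\theta M^nxy)$ itself. The
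total error is therefore at most
$C\sum_{n\ge0}M^{n(j+k-H)}(M^{2n}/\omega)^\delta$, which is $O(\omega^{-\delta})$
for small $\delta$.
\end{proof}

\subsection{An equivalent form of the eigenproblem}

Let $\Delta(\lambda)=\det(1-zK)$. For $r\ge0$ and $x\in[0,1]$ define
\begin{align*}
\Delta_r(\lambda)&=\frac{\Pi(\lambda)}{r!}\int_{L^r}
\det\big[S(s_j,s_k)\big]\,\mu^{\otimes r}(ds),\\
F_r(\lambda,x)&=\frac{\Pi(\lambda)}{r!}\int_{L^r}
\det\begin{pmatrix}S(x,1)&S(x,s_k)\\S(s_j,1)&S(s_j,s_k)\end{pmatrix}
\mu^{\otimes r}(ds),
\end{align*}
where $0\le j,k<r$. These functions are analytic in $\lambda\ne0$, because the
residues of $S$ have rank one.

\begin{lem}\label{lem-equiv}
We have $\Delta=\sum_r\Delta_r$. If $\lambda$ is an eigenvalue, then
$F=\sum_rF_r$ satisfies $KF=\lambda F$. If moreover $F\ne0$, it spans the
eigenspace.
\end{lem}

\begin{proof}
Let $\chi$ be multiplication by the indicator of $L$, so that $K$ is identified
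with $(1-\chi)U_q(1-\chi)$. For small $z$,
$$
1-zU_q(1-\chi)=(1-zU_q)(1+R\chi).
$$
Taking determinants gives $\Delta=\Pi\det(1+R\chi)=\sum_r\Delta_r$. The same
identity implies
$$
\big(1-zU_q(1-\chi)\big)^{-1}zU_q=(1+R\chi)^{-1}R .
$$
Both sides have continuous kernels with respect to $\mu$. On $[0,1]^2$ the kernel
on the left is $z$ times the resolvent kernel of $K$. By Fredholm's formula, the
kernel on the right equals $F(\lambda,x)/\Delta(\lambda)$ at the point $(x,1)$.
Thus $F/z$ is the first minor of $K$ at $(x,1)$.

For fixed $\omega$, \eqref{split} and \eqref{el} show that
$S=O(e^{\kappa(\rho+\sigma)})$, locally uniformly in $z$ off the poles. Since
$2\kappa<1$, Hadamard's inequality shows that both series converge locally
uniformly there, and by the maximum principle also across the poles. The two
identities therefore hold for all $z$. The remaining claims are the properties of
the first minor recalled above.
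\end{proof}

\subsection{Asymptotic analysis}

Define
$$
h_j=\tfrac12(H-2j)_+,\qquad\gamma_r=\sum_{j<r}\big(2h_j-\tfrac12\big),\qquad
Y_r=(\eps z^N)^r\Big(\frac i{2\omega}\Big)^{r(r-1)} .
$$
Then $|Y_r|\asymp\omega^{\gamma_r}$ when $H\ge2r-2$.

\begin{lem}\label{lem-terms}
Let $\lambda$ range over a compact set as in Lemma~\ref{lem-S}.

\smallskip\noindent
a) With a constant $C$ independent of $r$ and $x$,
$$
|\Delta_r|\le C(C\log\omega)^r\omega^{\gamma_r},\qquad
|F_r|\le(C\log\omega)^{r+1}\omega^{\gamma_r+h_0+h_r}.
$$

\noindent
b) If $H>2r-2$ on this set, then $\Delta_r=Y_r\big(\tau_r+O(\omega^{-\delta})\big)$.

\smallskip\noindent
c) If $H>2r$ on this set, then
$F_r=Y_rz^N(i/2\omega)^r\big(\Psi_r+O(\omega^{-\delta})\big)$.
\end{lem}

\begin{proof}
On $L$ we have $\partial_\rho^j=(i/2\omega)^jx^{-2j}P_j(D_x)$, where
$P_j(D)=\prod_{l<j}(D-2l)$ is monic of degree $j$. Lemma~\ref{lem-S}\,a) gives
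\begin{equation}\label{d1}
|\partial_\rho^j\partial_\sigma^kS|
\le C\omega^{(H-j-k)_+}(\log\omega)\,e^{\kappa(\rho+\sigma)} .
\end{equation}
If $H>j+k$, apply Lemma~\ref{lem-S}\,b) at $\rho=\sigma=0$ and integrate the bound
\eqref{d1} for the derivatives of the next order. This yields
\begin{equation}\label{d2}
\partial_\rho^j\partial_\sigma^kS=z^N\Big(\frac i{2\omega}\Big)^{j+k}
\Big(\big(P_j(D)P_k(D)W\big)(\lambda,\theta)
+O\big(\omega^{-\delta}e^{\kappa(\rho+\sigma)}\big)\Big).
\end{equation}
Both formulas also hold for $x\in[0,1]$, $y\in L$ and $j=0$, with $\theta x$ in
place of $\theta$.

\medskip\noindent
a) By symmetry we may drop the factor $1/r!$ and integrate over
$\sigma_0<\dots<\sigma_{r-1}$, where $\sigma_j=\omega\Im s_j^2$. Fix a positive
integer $d>\max H$ and let $j'=\min(j,d)$. In the determinant defining $\Delta_r$,
replace row $j$ with the divided difference of order $j'$ on the nodes
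$\sigma_0,\dots,\sigma_{j'-1},\sigma_j$, and treat the columns in the same way.
This extracts the factor
$$
\prod_j\prod_{l<j'}(\sigma_j-\sigma_l)^2\le\prod_j(1+\sigma_j)^{2d}.
$$
By the Hermite--Genocchi formula, the new $(j,k)$ entry equals $1/(j'!\,k'!)$ times
an average of $\partial_\rho^{j'}\partial_\sigma^{k'}S$ over points with
$\rho\le\sigma_j$ and $\sigma\le\sigma_k$. Since
$$
(H-j'-k')_+\le h_{j'}+h_{k'}=h_j+h_k,
$$
this entry is at most
$C\omega^{h_j+h_k}(\log\omega)e^{\kappa(\sigma_j+\sigma_k)}$. The original
determinant is therefore bounded by
$$
r!\,(C\log\omega)^r\prod_{j<r}\omega^{2h_j}(1+\sigma_j)^{2d}e^{2\kappa\sigma_j}.
$$
Integration over the ordered region cancels $r!$. In view of \eqref{mu} and
$2\kappa<1$, the bound for $\Delta_r$ follows.

For $F_r$, leave the first row as it is, transform the other rows as above, and
transform the columns using the $r+1$ nodes $0,\sigma_0,\dots,\sigma_{r-1}$. The
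rows now carry the exponents $h_0,h_0,h_1,\dots,h_{r-1}$ and the columns carry
$h_0,\dots,h_r$. This gives the second bound.

\medskip\noindent
b) Here $r-1\le d$, so that $j'=j$ and the extracted factor is $V(\sigma)^2$,
where $V$ is the Vandermonde determinant. Substitute \eqref{d2}, and write
$1/s_j=1+O(\sigma_j/\omega)$ in \eqref{mu}. The powers of $\eps$, $z^N$ and
$i/2\omega$ combine into $Y_r$. Since $P_j$ are monic,
$\det[P_j(D)P_k(D)W]=\det[D^{j+k}W]$. The factorials coming from the divided
differences are cancelled by the Laguerre integral
$$
\frac1{r!}\int_{\mathbb R_+^r}V(\sigma)^2\prod_je^{-\sigma_j}d\sigma_j=\prod_{j<r}(j!)^2 .
$$

\noindent
c) The calculation is the same. There is one more factor $z^N$, the total order of
differentiation is $r^2$, and the factorials are cancelled by
\[
\frac1{r!}\int_{\mathbb R_+^r}V(\sigma)^2\prod_j\sigma_je^{-\sigma_j}d\sigma_j
=\prod_{j<r}j!\,(j+1)! . \qedhere
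\]
\end{proof}

\subsection{Nondegeneracy of the leading terms}

The next proof starts from the Fourier expansion of $W$ in the variable
$\log\xi$, used for the Weierstrass--Mandelbrot function in \cite{BL}.

\begin{lem}\label{lem-tau}
For any $p\ge1$ and $\theta>0$, the function $\tau_p(\cdot,\theta)$ does not
vanish identically.
\end{lem}

\begin{proof}
Fix a real $s>\beta+2p$ with $s-\beta\notin2\mathbb Z$. The function
$e^{-sX}W(M^{-s},e^X)$ has period $\log M$. By termwise integration of \eqref{W},
its Fourier coefficient at a frequency $T\in(2\pi/\log M)\mathbb Z$ equals
$\widehat B(s+iT)/\log M$, where
$$
\widehat B(s)=\int_1^\infty B(w)w^{-s-1}dw+\sum_{l\ge0}\frac{b_l}{\beta+2l-s}
=2^{-s-1/2}\,\frac{\Gamma\big(\frac{\beta-s}2\big)}{\Gamma\big(\frac{\beta+s+1}2\big)} .
$$
For $-1<\Re s<\beta$ the last equality is the Mellin transform of $J_\nu$
\cite[(10.22.43)]{DLMF}, and it extends by analyticity. In particular,
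$\widehat B(s+iT)$ is nonzero and is $O(|T|^{-s-1/2})$.

Let $\alpha_1=(s+2-\beta)/2$ and $\alpha_2=(s+1+\beta)/2$. The recurrence for the
Gamma function gives
$$
c_n(T):=n^{iT}\,\frac{\widehat B(s+2n+iT)}{\widehat B(s+2n)}
=\frac{\widehat B(s+iT)}{\widehat B(s)}\,n^{iT}
\prod_{j=1,2}\,\prod_{l<n}\frac{l+\alpha_j}{l+\alpha_j+iT/2}.
$$
Hence $|c_n(T)|\le|\widehat B(s+iT)/\widehat B(s)|$ and
$$
c_n(T)\xrightarrow[n\to\infty]{}
\frac{\widehat B(s+iT)}{\widehat B(s)}\prod_{j=1,2}\frac{\Gamma(\alpha_j+iT/2)}{\Gamma(\alpha_j)} .
$$
The limits are nonzero and decay exponentially in $|T|$. So the periodic functions
$g_n(X)=\sum_Tc_n(T)e^{iTX}$ converge in $C^{2p-2}$ to a real analytic function
$g$, none of whose Fourier coefficients vanishes.

Up to a nonzero constant, $W(M^{-s-2n},\xi)$ equals $\xi^{s+2n}g_n(\log\xi-\log n)$.
Multiplying $g_n$ by an exponential changes $\det[g_n^{(j+k)}]_{j,k<p}$ only by a
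nonvanishing factor. Thus, if $\tau_p(\cdot,\theta)\equiv0$, this determinant
vanishes at $\log\theta-\log n$ for every $n$. Modulo $\log M$, these points
accumulate everywhere, and so $\det[g^{(j+k)}]_{j,k<p}\equiv0$. This is the
Wronskian of the analytic functions $g,g',\dots,g^{(p-1)}$, which must then be
linearly dependent. But then $g$ has finitely many nonzero Fourier coefficients,
a contradiction.
\end{proof}

\subsection{Location of the eigenvalues}

The increment $\gamma_{r+1}-\gamma_r=(H-2r)_+-\frac12$ is positive for
$H>2r+\frac12$ and negative for $H<2r+\frac12$. By Lemmas~\ref{lem-equiv}
and~\ref{lem-terms}, $\Delta=\Pi+O(\omega^{-\delta})$ on compact subsets of
$\mathcal G_0$. In the annulus $2p<H<2p+\frac52$ write
$$
\Delta=Y_pA+Y_{p+1}\widetilde A,\qquad
A=Y_p^{-1}\sum_{r\le p}\Delta_r,\qquad
\widetilde A=Y_{p+1}^{-1}\sum_{r>p}\Delta_r .
$$
The first sum is dominated by its last term and the second by its first term.
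Hence, on compact subsets of the annulus,
\begin{equation}\label{AA}
A=\tau_p+O(\omega^{-\delta}),\qquad\widetilde A=\tau_{p+1}+O(\omega^{-\delta}).
\end{equation}
These estimates are first obtained outside small fixed discs around the zeros of
$\Pi$. They extend to the discs by the maximum principle. Finally,
\begin{equation}\label{YY}
\frac{Y_{p+1}}{Y_p}=\frac{(-1)^pe^{i(\omega-\pi\nu/2)}}{\theta^{2p+1/2}}
\big(M^{2p+1/2}\lambda\big)^{-N}.
\end{equation}
The modulus of this ratio is of order $\omega^{H-2p-1/2}$. It follows that
$\Delta/Y_p=\tau_p+O(\omega^{-\delta})$ on compact subsets of $\mathcal G_p$, for
every $p\ge0$.

It suffices to count the eigenvalues along sequences with
$\theta\to\theta_*\in[1,M]$. By Lemma~\ref{lem-tau}, the given circle lies between
two concentric circles in $\mathcal G_p$ on which $\tau_p(\cdot,\theta_*)$ has no
zeros. On each of them $Y_p$, as a function of $z$, has winding number $pN$, while
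the winding number of $\Delta/Y_p$ is eventually constant. Since $\Delta$ is an
entire function of $z$, the argument principle completes the proof of part~1.

Now take a small disc centred on $\mathcal C_p$, on whose closure
$\tau_p\tau_{p+1}(\cdot,\theta_*)\ne0$. By \eqref{AA} and \eqref{YY}, the equation
$\Delta=0$ takes the form $(M^{2p+1/2}\lambda)^N=Q(\lambda)$ there. The function
$Q$ is analytic, equals the right hand side of \eqref{quant}, and has a uniformly
bounded logarithm. The eigenvalues are thus the preimages of the $N$-th roots of
unity under the map
$$
\lambda\mapsto M^{2p+1/2}\lambda\exp\big(-N^{-1}\log Q(\lambda)\big).
$$
On a smaller disc this map is within $O(N^{-1})$ of $M^{2p+1/2}\lambda$ in the
$C^1$ norm, and is therefore univalent. This proves part~2.

\subsection{The eigenfunctions}

The exponent $\gamma_r+h_0+h_r$ in the bound for $F_r$ has the increment
$h_r+h_{r+1}-\frac12$. If $2p<H<2p+1$, the increment is positive for $r<p$ and
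negative for $r\ge p$. The maximal exponent is $\gamma_p+H-p$, which is the order
of the prefactor in Lemma~\ref{lem-terms}\,c). Using the maximum principle as
before, we get
$$
F=Y_pz^N(i/2\omega)^p\big(\Psi_p+O(\omega^{-\delta})\big)
$$
on compact subsets of this annulus, and Lemma~\ref{lem-equiv} applies. Since
$H>2p$, the first row in the definition of $\Psi_p$ is of class $C^p$ on $(0,1]$,
and $D_x^p\Psi_p=(-1)^p\tau_{p+1}$ at $x=1$. This proves part~3. \qed

\section{Proof of Theorem \ref{thm-modes}}

\subsection{Oscillation of lacunary sums}

The following lemma adapts to nonlinear phases the classical device of testing a
lacunary series against one of its terms, cf.\ \cite{KMY}.

\begin{lem}\label{lem-osc}
Let $-\frac12\le H\le h<1$ and consider on $[x_0,1]$ the function
$$
g=g_0+\sum_\alpha M^{-Hn_\alpha}A_\alpha e^{i\phi_\alpha}.
$$
Here the integers $n_\alpha\ge0$ take each value at most four times, the phases
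$\phi_\alpha$ are real, and either the sum is finite or $H>0$. Assume that
$$
|g_0'|,\,|A_\alpha|,\,|A_\alpha'|\le C_0,\qquad
C_0^{-1}M^{n_\alpha}\le|\phi_\alpha'|\le C_0M^{n_\alpha},\qquad
|\phi_\alpha''|\le C_0M^{n_\alpha}.
$$
Then the following holds for any interval $I\subset[x_0,1]$, with constants
$C,c,\Lambda$ depending only on $M$, $h$ and $C_0$.

\smallskip\noindent
a) We have
$$
\osc_Ig\le C|I|^H+C\sum_{\alpha:\,M^{n_\alpha}|I|>1}M^{-Hn_\alpha}.
$$

\noindent
b) Suppose that for some $\alpha$ we have $M^{n_\alpha}|I|\ge\Lambda$ and, on $I$,
\begin{equation}\label{sep}
|A_\alpha|\ge C_0^{-1},\qquad
|\phi_\alpha'-\phi_{\alpha'}'|\ge C_0^{-1}M^{\max(n_\alpha,n_{\alpha'})}
\quad\text{for all }\alpha'\ne\alpha .
\end{equation}
Then $\osc_Ig\ge cM^{-Hn_\alpha}$.
\end{lem}

\begin{proof}
For a), estimate $g_0$ and the terms with $M^{n_\alpha}|I|\le1$ by their
derivatives, and the other terms by their moduli.

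For b), put $n=n_\alpha$ and shrink $I$ to the length $\ell=\Lambda M^{-n}$. Take
a smooth $\psi$ supported in $I$, with $\int\psi=1$, $|\psi|\le C/\ell$ and
$|\psi'|\le C/\ell^2$. Let
$$
v=e^{-i\phi_\alpha}/A_\alpha,\qquad\eta=\psi\cdot\Big(v-\int\psi v\Big).
$$
Integration by parts shows that the integral of $\psi v$ over any interval is
$O(\Lambda^{-1})$. Hence $\int\eta=0$, $\int|\eta|\le C$, and $\eta$ has a
primitive of size $O(\Lambda^{-1})$ supported in $I$. Consequently
\begin{equation}\label{test}
\Big|\int\eta g\Big|\le C\osc_Ig,\qquad
\Big|\int\eta w\Big|\le CM^{-n}\sup|w'|\quad\text{for }w\in C^1 .
\end{equation}
We have $\int\eta A_\alpha e^{i\phi_\alpha}=1+O(\Lambda^{-1})$. For
$\alpha'\ne\alpha$, one integration by parts and \eqref{sep} give
$$
\Big|\int\eta A_{\alpha'}e^{i\phi_{\alpha'}}\Big|\le C\ell^{-1}M^{-\max(n,n_{\alpha'})}.
$$
By \eqref{test}, the same integral is also $O(M^{n_{\alpha'}-n})$, and
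$\int\eta g_0=O(M^{-n})$. Since $M^n\ge\Lambda$, we obtain
$$
\Big|M^{Hn}\int\eta g-1\Big|\le
\frac C\Lambda\sum_{l\ge0}M^{-l/2}
+C\sum_{l\ge1}M^{lh}\min(\Lambda^{-1},M^{-l})+C\Lambda^{h-1}.
$$
The right hand side tends to zero as $\Lambda\to\infty$. Choose $\Lambda$ to make
it less than $\frac12$ and use the first bound in \eqref{test}.
\end{proof}

\subsection{The limiting modes}

Fix $\theta>0$ and $\lambda$ with $0<H<1$ and $\Pi(\lambda)\ne0$, and let
$w(x)=W(\lambda,\theta x)$. In this subsection the constants may depend on
$\lambda$ and $\theta$. By \eqref{B2} and Lemma~\ref{lem-osc}\,a), $w$ is
H\"older continuous with exponent $H$ on $[q,1]$. The relation
$w(qx)=\lambda w(x)$ extends this to $[0,1]$.

Let $|\zeta|=1$. As $B$ is real on the positive axis, $\Re(\bar\zeta w)$ has the
form required in Lemma~\ref{lem-osc} on any interval $[x_0,1]$. Its phases are
$\pm\theta M^nx$ and its amplitudes are
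$$
|\lambda|^{-n}\Re(\bar\zeta\lambda^n)\,B_\pm(\theta M^nx).
$$
If $\lambda$ is not real, then $|\Re(\bar\zeta\lambda^n)|\ge c|\lambda|^n$ for one
of any two consecutive $n$, uniformly in $\zeta$. If $\lambda$ is real, then so is
$w$, and we only need $\zeta=\pm1$, for which the same inequality is trivial. In
both cases Lemma~\ref{lem-osc}\,b) gives $\osc_I\Re(\bar\zeta w)\ge c|I|^H$.

In particular, every interval contains a closed subinterval of $(0,1]$ on which
$|w|\ge c$. For a short interval $I$ in the latter, $x,x'\in I$ and
$\zeta=w(x')/|w(x')|$,
$$
|w(x)|^2-|w(x')|^2=2|w(x')|\Re\big(\bar\zeta(w(x)-w(x'))\big)+O(|I|^{2H}).
$$
Hence $\osc_I|w|^2\ge c|I|^H$. Together with the H\"older bound, this shows that
the number of squares of mesh $\ell$ meeting the graph of $|w|^2$ is of order
$\ell^{H-2}$. Part~2 follows.

We have also seen that $\Psi_0(\lambda,\theta;\cdot)\ne0$ when $\Pi(\lambda)\ne0$.
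If $\Pi(\lambda)=0$ and $0<H<1$, then $\Psi_0$ is a nonzero multiple of $x^\beta$.
By continuity, $\sup_x|\Psi_0|$ is bounded away from zero on $Z\times[1,M]$.
Part~1 now follows from part~3 of Theorem~\ref{thm-spec}.

\subsection{The modes on small scales}

The error in part~1 is too large to resolve the scales near $1/\omega$, so we
work with an exact representation. Fix $h<1$ and let $(\lambda,f)$ solve the
eigenproblem, with $f\ne0$ and $H\le h$. Extend $f$ to $\Gamma$ by the formula
$f=zU_q(1-\chi)f$, and put $u=x^{-\beta}f$. By \eqref{growth}, the norm
$\|u\|=\sup_Le^{-\kappa\rho}|u|$ is finite.

Let $S_*$ be obtained from $S$ by dropping the term with $l=0$ in \eqref{split}.
The remaining poles have $H\ge2$. Therefore $S_*$ satisfies
Lemma~\ref{lem-S}\,a) and \eqref{d1} uniformly in $-\frac12\le H\le h$.

\begin{lem}\label{lem-rep}
For $x\in\Gamma\setminus\{0\}$,
\begin{equation}\label{rep}
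u(x)-u(1)=-\int_L\big(x^{-\beta}S_*(x,y)-S_*(1,y)\big)f(y)\mu(dy).
\end{equation}
Moreover $u(1)\ne0$ and, under the normalization $u(1)=1$,
$$
\|u-1\|\le C\omega^{-1/2}\log\omega .
$$
\end{lem}

\begin{proof}
Iterating the equation $f=zU_qf-zU_q\chi f$ and using Lemma~\ref{lem-semi}, we get
$$
f=z^mU_{q^m}f-\sum_{k=1}^mz^kU_{q^k}\chi f .
$$
Apply the functional $f\mapsto x^{-\beta}f(x)-f(1)$ to both sides. It annihilates
$e_0(\cdot,y)$. So, by \eqref{HH} and \eqref{el}, its value on $E_a(\cdot,y)$ is
$O(a^{\beta+2}e^{\kappa\sigma})$ as $a\to0$, for fixed $x$ and $\omega$. Since
$|z|q^{\beta+2}<1$, letting $m\to\infty$ gives \eqref{rep}.

For $x,y\in L$, \eqref{d1} and $H<1$ imply
$|\partial_\rho(x^{-\beta}S_*)|\le C(\log\omega)e^{\kappa(\rho+\sigma)}$.
Integrating in $\rho$ and using \eqref{mu} and \eqref{rep}, we find
$$
\|u-u(1)\|\le C\omega^{-1/2}(\log\omega)\|u\| .
$$
If $u(1)=0$, then $u=0$ on $L$, and hence on $\Gamma$ by \eqref{rep}. So
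$u(1)\ne0$, and the claimed estimate follows.
\end{proof}

Normalize $u(1)=1$ and let $x\in[x_0,1]$. Substituting \eqref{split}, \eqref{B2}
and \eqref{mu} into \eqref{rep} gives
\begin{equation}\label{waves}
u=\mathrm{const}-\eps z^Ng,\qquad
g=g_0+\sum_{n=0}^{N-1}\sum_\pm\lambda^nA_n^\pm e^{i\phi_n^\pm}.
\end{equation}
Here $g_0$ comes from the terms with $l\ge1$ in \eqref{split}, and $|g_0'|\le C$ by
\eqref{el} and Lemma~\ref{lem-rep}. With $a=a_n$ and $y=(1+i\sigma/\omega)^{1/2}$,
the phases and the amplitudes are
\begin{align*}
\phi_n^\pm(x)&=\omega_a\big(a^2(1+x^2)\pm2ax\big),\\
A_n^\pm(x)&=\frac{x^{-\beta}}{\sqrt{1-a^2}}\int_0^\infty
\exp\Big(\frac{-\sigma\pm2i\omega ax(y-1)}{1-a^2}\Big)
B_\pm(2a\omega_axy)\,y^{\beta-1}u(y)\,d\sigma .
\end{align*}

Let us check the assumptions of Lemma~\ref{lem-osc}, absorbing the unimodular
factors $(\lambda/|\lambda|)^n$ into the amplitudes. The quantity
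$2\omega(y-1)=2i\sigma/(y+1)$ has modulus at most $\sigma$ and tends to $i\sigma$
as $\omega\to\infty$. So the exponential in $A_n^\pm$ is bounded by
$e^{-\sigma/2}$. By \eqref{B2} and Lemma~\ref{lem-rep}, the amplitudes and their
derivatives are uniformly bounded. By dominated convergence,
$$
A_n^+(x)=B_+(\infty)\,\frac{x^{-\beta}\sqrt{1-a^2}}{1+ax}+O(M^{-n})+o(1),
\qquad\omega\to\infty,
$$
uniformly in $n$ and $x$. Hence $|A_n^+|\ge c$ for all $n$ exceeding a constant.
Further,
\begin{equation}\label{freq}
(\phi_n^\pm)'(x)=\pm\theta M^n\,\frac{1\pm a_nx}{1-a_n^2}.
\end{equation}
These derivatives are of order $M^n$, and the second derivatives are $O(M^n)$. The
two families have opposite signs, and $(\phi_{n+1}^+)'\ge M(\phi_n^+)'$. Thus
\eqref{sep} holds for every term $(n,+)$ with $n$ exceeding a constant.

Enlarge $\Lambda$ if necessary, and take the least $n$ with $M^n|I|\ge\Lambda$.
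Then $n$ exceeds this constant, and $n\le N-1$ provided $|I|\ge C/\omega$. For
$\lambda\in Z$ the exponent $H$ is bounded away from zero, and the two parts of
Lemma~\ref{lem-osc} give $\osc_Ig\asymp|I|^H$. Since
$|\eps z^N|\asymp\omega^{H-1/2}$, part~3 follows from \eqref{waves}.

In the setting of part~4, $|\lambda|^n\asymp1$ for all $n\le N$. By
Lemma~\ref{lem-osc}\,a), $u-1=O(\omega^{-1/2}\log\omega)$ on $[x_0,1]$. This gives
the upper bound, and also
\begin{equation}\label{int}
|u|^2=2\Re u-1+O(\omega^{-1}\log^2\omega).
\end{equation}
The function $|\eps z^N|^{-1}\Re u$ is again a sum of the type considered in
Lemma~\ref{lem-osc}, with the four phases $\pm\phi_n^+$, $\pm\phi_n^-$ for each
$n$. Since $a_{N-1}=q$ and $x\ge x_0$, formula \eqref{freq} shows that
$(\phi_{N-1}^+)'$ exceeds the derivatives of all the other phases by at least
$cM^N$. Applying Lemma~\ref{lem-osc}\,b) to this term, we get
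$\osc_I\Re u\ge c\,\omega^{-1/2}$ for $|I|\ge C/\omega$. Together with
\eqref{int}, this proves part~4. \qed

\end{document}
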